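# A short proof of the limit theorems for STIT tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schreiber and Thäle proved that the surface increments of an iteration stable (STIT) tessellation have a Brownian limit in every dimension, and that the total edge length has one in the plane. In dimension at least three they obtained a different limit for the total surface area, and proved it non-Gaussian for a cube with axis-parallel cuts. We derive these results directly from the cell-division rule. One inequality, for the probability that two segments remain uncut, replaces the mixing, ergodic and typical-cell theory of the known proof. No martingale central limit theorem is used. We also prove non-Gaussianity for all windows, directional distributions and nonzero weights, and obtain the rate $1/\log R$ in the plane.

## 1. The theorem

### The model

Fix $d\ge2$ and a compact convex set $W\subset\mathbb R^d$ with interior points. Let $\mathcal R$ be a finite even measure on $S^{d-1}$ whose support spans $\mathbb R^d$. Let $\Lambda$ be the image of $dr\,\mathcal R(du)$, $r\in\mathbb R$, under
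$$(r,u)\mapsto H(r,u)=\{x:\langle x,u\rangle=r\}.$$
The mass of $\mathcal R$ is arbitrary, so all normalisations of $\Lambda$ are covered. Write $[K]$ for the set of hyperplanes meeting $K$.

The STIT process starts from the single cell $W$. Each current cell $c$ is cut, independently of the others, by hyperplanes $H\in[c]$ at rate $\Lambda(dH)$. A cut replaces $c$ by its two parts and creates the facet $c\cap H$.

Fix a bounded even Borel function $\zeta$ on $S^{d-1}$. A facet with normal $u$ has weight
$$\phi(c\cap H)=\zeta(u)\operatorname{vol}_{d-1}(c\cap H).$$
For the process started from $RW$, let $S(t,R)$ be the total weight of the facets created by time $t$, minus its expectation. The choice $\zeta\equiv1$ gives the centred surface area.

To describe the limits, put
$$\|z\|=\int|\langle z,u\rangle|\,\mathcal R(du),\qquad \gamma(z)=\operatorname{vol}_d\big(W\cap(W-z)\big).$$
By the spanning assumption $\|\cdot\|$ is a norm. It equals $\Lambda([K])$ for any segment $K$ from $x$ to $x+z$. Define a measure $\nu$ on $\mathbb R^d$ and a constant $V$ by
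$$\int g\,d\nu=\int\zeta(u)^2\int_{u^\perp}g(z)\,dz\,\mathcal R(du),\qquad V=\operatorname{vol}_d(W)\int e^{-\|z\|}\,\nu(dz).$$
Let $B$ be a standard Brownian motion. The path spaces $D$ carry the Skorokhod topology.

**Theorem.** *As $R\to\infty$, the following hold.*

**(a)** *For $d\ge2$ and $0<s_0<1$, in $D[s_0,1]$,*
$$\left(\frac{S(t,R)-S(s_0,R)}{R^{d/2}}\right)_t\ \Longrightarrow\ \left(B\Big(V\int_{s_0}^t s^{1-d}\,ds\Big)\right)_t .$$

**(b)** *For $d=2$ and $\tau(t,R)=R^{t-1}(\log R)^{1-t}$, in $D[0,1]$,*
$$\left(\frac{S(\tau(t,R),R)}{R\sqrt{\log R}}\right)_t\ \Longrightarrow\ \big(B(Vt)\big)_t .$$

**(c)** *For $d\ge3$, $R^{1-d}S(1,R)$ converges in law to a centred variable $\Xi$ with*
$$\operatorname{Var}\Xi=\int\frac{\gamma(z)}{\|z\|}\,\nu(dz)<\infty .$$
*Unless $\zeta=0$ $\mathcal R$-almost everywhere, $\Xi$ is not Gaussian.*

Our $V$ is the constant $V_W(\phi,\Lambda)$ of [1, Proposition 1]. Indeed, the associated zonoid $\Pi$ has support function $\frac12\|\cdot\|$, so
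$$\int_{u^\perp}e^{-\|z\|}dz=(d-1)!\operatorname{vol}_{d-1}\{z\in u^\perp:\|z\|\le1\}=\frac{(d-1)!}{2^{d-1}}\operatorname{vol}_{d-1}\big((\Pi|u^\perp)^\circ\big).$$

### Previous work

The model is due to Nagel and Weiss [3]. The limit theorem is the main result of Schreiber and Thäle [1, Theorems 5 and 6, Section 5.3], and was published in [2]. Both papers announce non-Gaussianity for all $W$ and $\Lambda$, but prove it only for the surface area in a cube with axis-parallel cuts.

The proof in [1, 2] is the only one I know. It obtains (a) and (b) from the martingale functional central limit theorem [4], whose hypotheses are checked as follows.

- For the quadratic variation, it passes to the whole-space tessellation, its hyperplane sections and their typical cells. It then applies the mixing theorem of Lachièze-Rey [5] and a multiparameter ergodic theorem.
- For the jumps in (a), it identifies the typical cell with a Poisson cell and applies a tail bound for the diameter of the Poisson zero cell.

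Later work gives another proof of mixing [6] and variance bounds derived from $\beta$-mixing [7].

### What is new

1. **One elementary inequality replaces both of these steps.** Lemma 1 controls the quadratic variation and the jumps inside a fixed window. The Gaussian limits then follow by integrating a scalar differential inequality.
2. **Non-Gaussianity follows from the event that no cut occurs.** This settles the surface area for all $W$ and $\Lambda$ in a few lines. An extension of the slicing argument of [1] handles signed weights of mean zero.
3. **The proof gives a rate.** Section 6 proves a Berry–Esseen bound of order $1/\log R$ in the plane. A logarithmic rate was conjectured in [1, Remark 6].

From [1] I keep the martingale $X$, the expression of its quadratic variation through pairs of points, and the construction of $\Xi$ as a martingale limit. All three are proved again below.

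No result about tessellations is assumed. The proof uses only textbook probability, chiefly the compensation formula for jump processes, Doob's inequality, $L^2$ martingale convergence and Lévy's continuity theorem.

Throughout, $C$ denotes a positive constant that depends only on $d,W,\mathcal R,\zeta$ and may change from line to line.

## 2. Reduction to one martingale

Run the process in $W$. Let $Y_t$ be the set of cells at time $t$, let $N_t$ be their number, and put $X_t=S(t,1)$. Dilation by $R$ multiplies all cutting rates by $R$ and all weights by $R^{d-1}$. Hence, as processes,
$$\big(S(t,R)\big)_{t\ge0}\overset{\text{law}}=\big(R^{d-1}X_{Rt}\big)_{t\ge0}.\tag{1}$$

With $n$ cells, the total cutting rate is at most $n\Lambda([W])$. So $N_t$ is dominated by a Yule process and has finite moments of all orders.

We use the compensation formula [8, Chapter VIII] in the following form. If $g(s,c,H)$ is predictable and, on bounded time intervals, bounded by a polynomial in $N_{s-}$, then
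$$\sum_{\text{cuts }(s,c,H),\ s\le t}g(s,c,H)-\int_0^t\sum_{c\in Y_s}\int_{[c]}g(s,c,H)\,\Lambda(dH)\,ds\tag{2}$$
is a martingale.

By Fubini's theorem, the rate at which weight is created is deterministic:
$$\sum_{c\in Y_t}\int_{[c]}\phi(c\cap H)\,\Lambda(dH)=\operatorname{vol}_d(W)\int\zeta\,d\mathcal R=:m.\tag{3}$$
Thus $X_t$ is the total weight minus $mt$, and it is a square-integrable martingale. Put
$$A_t=\sum_{c\in Y_t}\int_{[c]}\phi(c\cap H)^2\,\Lambda(dH),\qquad Q_t=\sum_{c\in Y_t}\int_{[c]}|\phi(c\cap H)|^3\,\Lambda(dH).$$
Pathwise, $X_t^2=2\int_0^tX_{s-}\,dX_s+\sum_{s\le t}(X_s-X_{s-})^2$. Applying (2) with $g=X_{s-}\phi$ and with $g=\phi^2$ gives
$$\mathbb EX_t^2=\int_0^t\mathbb EA_s\,ds.\tag{4}$$

## 3. Two segments

Call a segment $K$ *intact* at time $t$ if it lies in the interior of a cell of $Y_t$. Let $I_t(K)$ be the indicator of this event.

**Lemma 1.** *For segments $K,L$ in the interior of $W$,*
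$$\mathbb EI_t(K)=e^{-t\Lambda([K])},\qquad \mathbb E\,I_t(K)I_t(L)\le e^{-t\Lambda([K]\cup[L])}.$$

*Proof.* While $K$ is intact, it lies in a cell $c$ with $[K]\subset[c]$. It is therefore cut at rate exactly $\Lambda([K])$.

While both segments are intact, cuts hitting at least one of them occur at rate $\Lambda([K]\cup[L])$ if they share a cell. Otherwise the rate is $\Lambda([K])+\Lambda([L])$, which is at least as large.

By (2), the two expectations $p(t)$ and $q(t)$ thus satisfy $p'=-\Lambda([K])p$ and $q'\le-\Lambda([K]\cup[L])q$ almost everywhere, with $p(0)=q(0)=1$. ∎

The equality is in [3], and finer information on two-set probabilities is in [3, 5]. We need only the crude inequality. Since $\Lambda([K]\cup[L])\ge\frac12\big(\Lambda([K])+\Lambda([L])\big)$, it gives
$$\mathbb E\,I_t(K)I_t(L)\le e^{-t(\Lambda([K])+\Lambda([L]))/2}\tag{5}$$
and
$$\begin{aligned}\operatorname{Cov}\big(I_t(K),I_t(L)\big)&\le e^{-t\Lambda([K]\cup[L])}\big(1-e^{-t\Lambda([K]\cap[L])}\big)\\&\le t\,\Lambda([K]\cap[L])\,e^{-t(\Lambda([K])+\Lambda([L]))/2}.\end{aligned}\tag{6}$$
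Both bounds hold for all segments, because $I_t(K)=0$ when $K\not\subset\operatorname{int}W$.

**Lemma 2.** *For $t>0$,*
$$\mathbb EA_t=\int\gamma(z)e^{-t\|z\|}\,\nu(dz)\le Vt^{1-d}.\tag{7}$$
*For $t\ge1$,*
$$\mathbb E\,|A_t-Vt^{1-d}|\le Ct^{1/2-d},\qquad \mathbb EQ_t\le Ct^{2-2d}.\tag{8}$$

*Proof.* The norm $\|\cdot\|$ is equivalent to the Euclidean norm $|\cdot|$. By scaling, uniformly in $u$,
$$\int_{u^\perp}\|z\|^ke^{-t\|z\|/2}\,dz\le Ct^{1-d-k}\qquad(k=0,1).\tag{9}$$

Let $K_{x,z}$ be the segment from $x$ to $x+z$. For a cell $c$ and $k=2,3$, Fubini's theorem gives
$$\int_{\mathbb R}\operatorname{vol}_{d-1}\big(c\cap H(r,u)\big)^k\,dr=\int_c\operatorname{vol}_{d-1}\big(c\cap(x+u^\perp)\big)^{k-1}\,dx.$$
For $x\in\operatorname{int}c$, convexity shows that the volume on the right is $\int_{u^\perp}I_t(K_{x,z})\,dz$. Summing over the cells, we get
$$A_t=\int_W\int I_t(K_{x,z})\,\nu(dz)\,dx,$$
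$$Q_t=\int|\zeta(u)|^3\int_W\Big(\int_{u^\perp}I_t(K_{x,z})\,dz\Big)^2dx\,\mathcal R(du).$$
Expanding the square and using (5) and (9) gives the bound on $\mathbb EQ_t$.

*The mean of $A_t$.* Lemma 1 gives the equality in (7). Replacing $\gamma(z)$ by $\operatorname{vol}_d(W)$ turns that integral into exactly $Vt^{1-d}$. Moreover $0\le\operatorname{vol}_d(W)-\gamma(z)\le C\|z\|$, since each chord of $W$ parallel to $z$ loses length at most $|z|$ on intersection with $W-z$. By (9),
$$0\le Vt^{1-d}-\mathbb EA_t\le Ct^{-d}.$$

*The variance of $A_t$.* For a fixed hyperplane $H$, the points $x'$ such that $H$ meets $K_{x',z'}$ form a slab of width at most $|z'|$. This slab meets $W$ in volume at most $C\|z'\|$. Integrating over $H\in[K_{x,z}]$ gives
$$\int_W\Lambda\big([K_{x,z}]\cap[K_{x',z'}]\big)\,dx'\le C\|z\|\,\|z'\|.$$
Now integrate (6) over $x,x',z,z'$ and use (9):
$$\operatorname{Var}A_t\le Ct\Big(\int\|z\|e^{-t\|z\|/2}\,\nu(dz)\Big)^2\le Ct^{1-2d}.$$
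Hence $\mathbb E|A_t-Vt^{1-d}|\le Ct^{1/2-d}+Ct^{-d}$, which proves (8). ∎

By (4), (7) and the orthogonality of martingale increments,
$$\mathbb E(X_b-X_a)^2\le V\int_a^bs^{1-d}\,ds\qquad(0<a\le b),\tag{10}$$
and
$$\mathbb EX_t^2=\int\gamma(z)\,\frac{1-e^{-t\|z\|}}{\|z\|}\,\nu(dz).\tag{11}$$
In the isotropic case with $\zeta\equiv1$, (11) in polar coordinates is the variance formula of [1, Theorem 4].

## 4. The Gaussian limits

**Lemma 3.** *Let $1\le a<b$. Let $f$ be a real step function that vanishes outside $(a,b]$ and satisfies $|f|\le F$. Then*
$$\left|\mathbb E\exp\Big(i\int f\,dX\Big)-\exp\Big(-\frac V2\int_a^bf(s)^2s^{1-d}ds\Big)\right|\le C\big(F^2a^{3/2-d}+F^3a^{3-2d}\big).$$

*Proof.* For any real step function $f$, put $Z_t=\int_{(0,t]}f\,dX$ and $\chi(t)=\mathbb Ee^{iZ_t}$. The process $Z$ has drift $-mf(t)$ and jumps by $f(t)\phi$ at a cut. By (2) and (3), $\chi$ is locally absolutely continuous, and almost everywhere
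$$\chi'(t)=\mathbb E\Big[e^{iZ_t}\sum_{c\in Y_t}\int_{[c]}\big(e^{if(t)\phi}-1-if(t)\phi\big)\,\Lambda(dH)\Big],$$
where $\phi=\phi(c\cap H)$. Use $|e^{iy}-1-iy+y^2/2|\le|y|^3/6$ and then (8). For almost every $t\ge1$,
$$\begin{aligned}\Big|\chi'(t)+\frac V2f(t)^2t^{1-d}\chi(t)\Big|&\le\frac{f(t)^2}2\,\mathbb E|A_t-Vt^{1-d}|+\frac{|f(t)|^3}6\,\mathbb EQ_t\\&\le C\big(f(t)^2t^{1/2-d}+|f(t)|^3t^{2-2d}\big).\end{aligned}\tag{12}$$
For $f$ as in the statement, $\chi(a)=1$. Multiply by the integrating factor $\exp\big(-\frac V2\int_t^bf(s)^2s^{1-d}ds\big)$, which is at most $1$, and integrate over $[a,b]$. ∎

For martingales, convergence of finite-dimensional distributions is enough. This is known in greater generality (Loynes [9], Aldous [10]), and the case we need has a short proof.

**Lemma 4.** *Let $M^R$ be càdlàg martingales on a compact interval, uniformly bounded in $L^2$. Suppose their finite-dimensional distributions converge to those of $G=B\circ v$, where $v\ge0$ is continuous and nondecreasing. Then $M^R\Rightarrow G$ in $D$.*

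*Proof.* Take a finite partition $\pi$ of the interval, and write $\Delta_j$ for the increment over its $j$th piece. Let $\pi x$ be the step path that holds the value of $x$ at the latest partition point. Then $\pi M^R\Rightarrow\pi G$, and $\pi G\to G$ uniformly as the mesh tends to $0$.

The function $h(x)=(|x|-\varepsilon)^+$ is convex and at most $x^4/\varepsilon^3$. Doob's inequality on each piece gives
$$\mathbb P\big(\sup|M^R-\pi M^R|>2\varepsilon\big)\le\varepsilon^{-1}\sum_j\mathbb Eh(\Delta_jM^R).$$
The $L^2$ bound gives uniform integrability, so as $R\to\infty$ the right side tends to
$$\varepsilon^{-1}\sum_j\mathbb Eh(\Delta_jG)\le3\varepsilon^{-4}\sum_j(\Delta_jv)^2.$$
This tends to $0$ with the mesh. The Skorokhod distance is at most the uniform distance, so the claim follows by the usual approximation argument [11, Theorem 3.2]. ∎

**Proof of (a) and (b).** For large $R$, consider the martingale $M^R_t=\alpha\,(X_{T(t)}-X_a)$ with the following parameters.

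| Case | $T(t)$ | $a$ | $\alpha$ | $v(t)$ |
|---|---|---|---|---|
| (a) | $Rt$ | $Rs_0$ | $R^{d/2-1}$ | $V\int_{s_0}^ts^{1-d}ds$ |
| (b) | $R^t(\log R)^{1-t}$ | $\log R$ | $(\log R)^{-1/2}$ | $Vt$ |

In both cases $a\to\infty$, $\alpha=O(a^{d/2-1})$, and
$$v_R(t):=\alpha^2V\int_a^{T(t)}s^{1-d}\,ds\longrightarrow v(t).$$
Indeed, $v_R=v$ in case (a), and $v_R=(1-\log\log R/\log R)\,v$ in case (b). By (10), $\mathbb E(M_t^R)^2\le v(1)$.

Fix finitely many times $t_j$ and real numbers $\theta_j$. Apply Lemma 3 to $f=\alpha\sum_j\theta_j\mathbf 1_{(a,T(t_j)]}$, for which $F=O(a^{d/2-1})$. This gives
$$\mathbb E\exp\Big(i\sum_j\theta_jM^R_{t_j}\Big)=\exp\Big(-\frac12\sum_{j,k}\theta_j\theta_k\,v_R(t_j\wedge t_k)\Big)+O(a^{-1/2}).$$
By Lévy's continuity theorem and Lemma 4, $M^R\Rightarrow B\circ v$.

By (1), the process in (a) has the law of $M^R$, which proves (a). The process in (b) has the law of $M^R+\alpha X_a$. The added term does not depend on $t$, and by (10),
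$$\mathbb E(\alpha X_a)^2\le\frac{\mathbb EX_1^2+V\log\log R}{\log R}\longrightarrow0.$$
This proves (b). ∎

## 5. The non-Gaussian limit

**Proof of (c).** For $d\ge3$, (10) shows that $X$ is bounded in $L^2$. It therefore converges almost surely and in $L^2$ to a centred variable $\Xi$. The convergence in law follows from (1), and the variance formula from (11).

Assume $\zeta$ is not almost everywhere zero, so that $\sigma^2=\operatorname{Var}\Xi>0$. Suppose $\Xi$ is Gaussian. Since $X_t$ is a conditional expectation of $\Xi$, Jensen's inequality gives $\mathbb Ee^{\theta X_t}\le e^{\theta^2\sigma^2/2}$ for all real $\theta$. Hence
$$\mathbb P(|X_t|\ge x)\le2e^{-x^2/(2\sigma^2)}\qquad\text{for all }t,x\ge0.\tag{13}$$

*Case $m\ne0$.* With probability $e^{-t\Lambda([W])}$, no cut occurs by time $t$, and then $X_t=-mt$. So (13) gives
$$e^{-t\Lambda([W])}\le2e^{-m^2t^2/(2\sigma^2)},$$
which is false for large $t$.

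This case includes the surface area for every $W$ and $\Lambda$. The limit theorems proved in [1, 2] are therefore now established. The next case is needed only for the extension to all signed weights.

*Case $m=0$.* We replace the parallel slices used in [1] by nearly parallel ones. After changing the sign of $\zeta$ if necessary, choose $\delta>0$ with $\mathcal R\{\zeta\ge\delta\}>0$. Translate $W$ so that its interior contains a closed ball $O$ of radius $2\rho$ centred at the origin.

Let $n\ge2$. The sphere can be covered by $Cn^{d-1}$ caps of diameter at most $1/(8n)$. So some Borel set $U\subset\{\zeta\ge\delta\}$ has diameter at most $1/(8n)$ and $\mathcal R(U)\ge n^{1-d}/C$. For $1\le j\le n$, put
$$\mathcal H_j=\Big\{H(r,u):u\in U,\ \frac{(2j-1)\rho}{2n}\le r\le\frac{2j\rho}{2n}\Big\}.$$
Then $\Lambda(\mathcal H_j)\ge n^{-d}/C$. Hyperplanes from different families do not meet in $O$, because a common point $x\in O$ would give
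$$\frac{\rho}{2n}\le|r-r'|=|\langle x,u-u'\rangle|\le\frac{\rho}{4n}.$$

Let $E_n$ be the event that exactly $n$ cuts occur by time $1$ and that, for each $j$, the $j$th cut uses some $H\in\mathcal H_j$ and divides the cell containing the disc $H\cap O$.

After $j-1$ cuts of this kind, each such disc misses all earlier hyperplanes and so lies in a single cell. Admissible $j$th cuts therefore occur at rate $\Lambda(\mathcal H_j)$. The total cutting rate on $E_n$ is at most $(n+1)\Lambda([W])$. Integrating over the ordered cut times gives
$$\mathbb P(E_n)\ge\frac{e^{-(n+1)\Lambda([W])}}{n!}\prod_{j=1}^n\Lambda(\mathcal H_j)\ge e^{-Cn\log n}.$$

On $E_n$, every facet contains a $(d-1)$-dimensional disc of radius $\rho$ and has $\zeta\ge\delta$. Thus $X_1\ge n/C$ on $E_n$. By (13), $\mathbb P(E_n)\le2e^{-n^2/C}$, a contradiction for large $n$. ∎

## 6. A by-product: the rate in the plane

**Corollary.** *Let $d=2$ and $V>0$, and let $\Phi$ be the standard normal distribution function. For $R\ge3$,*
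$$\sup_x\left|\mathbb P\Big(\frac{S(1,R)}{R\sqrt{V\log R}}\le x\Big)-\Phi(x)\right|\le\frac C{\log R}.$$

*Proof.* Apply (12) with $f=\theta$ on $(0,R]$, so that $\chi(t)=\mathbb Ee^{i\theta X_t}$ for $t\le R$. Put $\beta=V\theta^2/2$. Since $X_1$ is centred, $|\chi(1)-1|\le C\theta^2$. Integrating over $[1,R]$ with the factor $(t/R)^\beta$ gives
$$\begin{aligned}|\chi(R)-R^{-\beta}|&\le C(\theta^2+|\theta|^3)\Big(R^{-\beta}+\int_1^R(t/R)^\beta t^{-3/2}\,dt\Big)\\&\le C(\theta^2+|\theta|^3)\big(R^{-\beta/2}+R^{-1/4}\big),\end{aligned}$$
where we split the integral at $\sqrt R$.

As a function of $\theta$, $R^{-\beta}$ is the characteristic function of $N(0,V\log R)$. By (1) and Esseen's smoothing inequality [12, XVI.3], for every $T>0$ the supremum in the statement is at most
$$C\int_{-T}^T(|\theta|+\theta^2)\big(e^{-V\theta^2(\log R)/4}+R^{-1/4}\big)\,d\theta+\frac C{T\sqrt{\log R}}.$$
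With $T=\log R$, this is at most $C/\log R$. ∎

With this normalisation, the bound cannot be $o(1/\log R)$ for every window. The pairs $(W,2R)$ and $(2W,R)$ describe the same random variable. The corollary compares it with centred normal laws of variances $4R^2V\log(2R)$ and $4R^2V\log R$ respectively, and the Kolmogorov distance between these two laws is of order $1/\log R$.
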